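# A short proof of the continuum limit of the graph $p$-eikonal equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calder and Ettehad proved that the solution of the $p$-eikonal equation on a random geometric graph converges, with a rate, to a density-weighted geodesic distance. We give a short, elementary proof with the same rate. A single lemma turns a subsolution of either the graph problem or the continuum problem into a nearby subsolution of both, and both error bounds follow from it. The proof needs no viscosity solution theory, barriers or perturbed domains, and the only result it quotes is Bernstein's inequality. It also covers Lipschitz domains and all boundary sets simultaneously.

## 1. The theorem

Let $\Omega\subset\mathbb R^d$ be bounded, open and connected, with Lipschitz boundary. Let $\rho,f:\overline\Omega\to(0,\infty)$ be Lipschitz, with $\int_\Omega\rho=1$. Let $X$ consist of $n$ independent points with density $\rho$. Fix $p\ge1$ and a Lipschitz kernel $\eta:[0,\infty)\to[0,\infty)$ with $\eta(0)>0$ and $\eta=0$ on $[1,\infty)$. For $\varepsilon>0$ define

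$$
Av(x)=\frac1{\sigma_p n\varepsilon^{d+p}}\sum_{y\in X}\eta\Big(\frac{|x-y|}{\varepsilon}\Big)\big(v(x)-v(y)\big)_+^p,
\qquad
\sigma_p=\int_{\mathbb R^d}\eta(|\zeta|)(\zeta_1)_+^p\,d\zeta .
$$

The *$p$-eikonal equation* with boundary set $\Gamma\subset X$ is

$$
Au=f\ \text{ on }X\setminus\Gamma,\qquad u=0\ \text{ on }\Gamma. \tag{1}
$$

Put $g=(f/\rho)^{1/p}$. Let $d_g(x,y)$ be the infimum of $\int_0^1 g(\gamma)|\gamma'|\,dt$ over $C^1$ (equivalently, piecewise $C^1$) paths in $\overline\Omega$ from $x$ to $y$. Write

$$
d_g(x,\Gamma)=\min_{y\in\Gamma}d_g(x,y),\qquad \tau=(n\varepsilon^{d+p})^{1/p}.
$$

**Theorem.** *There are $C,c,\varepsilon_0>0$, depending only on $\Omega,\rho,f,\eta,p$, such that for $0<\varepsilon\le\varepsilon_0$ and $0<\lambda\le1$ the following holds with probability at least $1-2n\exp(-cn\varepsilon^d\lambda^2)$. For every nonempty $\Gamma\subset X$, problem (1) has a unique solution $u$, and*

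$$
-C(\sqrt\varepsilon+\lambda)\ \le\ u(x)-d_g(x,\Gamma)\ \le\ C(\sqrt\varepsilon+\lambda+\tau)\qquad\text{for all }x\in X.
$$

### Previous work

These two inequalities are the main results of Calder and Ettehad [4, Theorems 4.1 and 4.2]. They assume that $\partial\Omega$ is $C^{1,1}$, that $\eta$ is smooth and nonincreasing, and that $\Gamma$ stays a fixed distance from $\partial\Omega$. Their probability bounds have prefactors $2n$ and $3n^2$, respectively. The theorem above therefore contains both results.

Our numbering follows the February 2022 arXiv version of [4]. The definition of $\sigma_p$ printed there is $2\varepsilon^p$ times ours. This is a misprint: ours is the value used in the proof of [4, Lemma 4.9], and the one for which the limit is $d_g$.

I know of no proof other than that of [4]. The estimates in [3, 7, 8] concern shortest-path distances, or operators with a maximum in place of the sum in $A$. Besides discrete well-posedness and pointwise consistency, the proof in [4] uses:

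1. viscosity theory with state constraints, including the comparison theorem of [5] and the identification of $d_g(\cdot,\Gamma)$ as the viscosity solution (Theorems 3.2 and 3.3);
2. stability of that solution under inward and outward perturbation of the domain (Theorem 3.5);
3. a discrete Lipschitz estimate, proved with barriers that are geodesic cones with a spike (Proposition 4.10, Lemma 4.11 and Theorem 4.12);
4. two doubling-of-variables arguments, each with three parameters and three cases.

### What is new

We use only the fact that $u$ and $d_g(\cdot,\Gamma)$ are *largest subsolutions*, and we compare the two classes of subsolutions without reference to $\Gamma$. Items 1 and 2 then disappear. Item 3 is replaced by discarding terms from the sum $Av$ (Lemma 3). Item 4 is replaced by one construction, with one parameter, that serves both directions (Lemma 4).

The weaker hypotheses and the uniformity in $\Gamma$ need no extra argument. Our consistency estimate is also uniform in the slope of the test function, so it applies to slopes that depend on the sample.

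The individual tools are classical. Bounding the error of a scheme by regularizing subsolutions on both sides is an idea of Krylov, developed by Barles and Jakobsen [2]. We regularize by sup-convolution [9], whose quadratic penalty is the one used in doubling of variables [6]. Inward shifts appear in Soner's work [10] and in [4, Theorem 3.5]. Maxima over small balls are used for the infinity Laplacian in [1, 3].

### Conventions

Balls $B(x,r)$ are closed. The constants $C,c>0$ depend only on $\Omega,\rho,f,\eta,p$ and may change from line to line. The case $n=1$ is trivial, so let $n\ge2$. Set

$$
h=\sqrt\varepsilon+\lambda .
$$

Replacing $\lambda$ by a small fixed multiple of itself only changes $c$ in the theorem. We may therefore assume that $h$ is smaller than any given constant. In particular, $\varepsilon\le h^2\le h$.

## 2. Two standard facts

We include the proofs for completeness.

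**Lemma 1.** *There are a Lipschitz map $V:\overline\Omega\to\mathbb R^d$ and $s_0>0$ such that*

$$
B\big(x+sV(x),s\big)\subset\Omega\qquad\text{for all }x\in\overline\Omega,\ 0<s\le s_0. \tag{2}
$$

*Any $x,y\in\overline\Omega$ are joined in $\overline\Omega$ by a polygonal path of length at most $C|x-y|$.*

*Proof.* Cover $\overline\Omega$ by finitely many open sets $O_i$, each with a vector $e_i$ such that $x+s(e_i+\omega)\in\Omega$ whenever $x\in O_i\cap\overline\Omega$, $|\omega|\le1$ and $0<s\le s_1$, for some fixed $s_1>0$. Near an interior point take $e_i=0$. Near a boundary point, where $\Omega$ lies above a Lipschitz graph, take a long upward vector.

Let $V=\sum_i\chi_ie_i$, where the $\chi_i\in C_c^\infty(O_i)$ form a partition of unity on $\overline\Omega$. The point $x+s(V(x)+\omega)$ is reached from $x$ by the successive steps $s\chi_i(x)(e_i+\omega)$, taken over those $i$ with $\chi_i(x)>0$. For $s$ small, uniformly in $x$, step $i$ starts in $O_i\cap\overline\Omega$ and hence ends in $\Omega$. This proves (2).

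If $|x-y|$ is small, put $s=2|x-y|$ and $a=x+sV(x)$. Then $a=y+s(V(y)+\omega)$ with $|\omega|\le1$. By (2), the segments $[x,a]$ and $[y,a]$ lie in $\overline\Omega$, and they form the required path. By compactness and connectedness, any two points are linked by a bounded number of such close pairs, which handles the remaining case. ∎

Extend $\rho$ by zero outside $\overline\Omega$.

**Lemma 2.** *Let $\Theta\subset\mathbb R^k$ be compact. Let $F:\mathbb R^d\times\Theta\to\mathbb R$ be Lipschitz, with $F(\zeta,\theta)=0$ for $|\zeta|\ge1$. With probability at least $1-n\exp(-cn\varepsilon^d\lambda^2)$, where $c$ may also depend on $F$ and $\Theta$,*

$$
\bigg|\frac1{n\varepsilon^d}\sum_{y\in X}F\Big(\frac{x-y}\varepsilon,\theta\Big)-\int F(\zeta,\theta)\rho(x-\varepsilon\zeta)\,d\zeta\bigg|\le\lambda
\qquad\text{for all }(x,\theta)\in\overline\Omega\times\Theta .
$$

*Proof.* Let $N=n\varepsilon^d\lambda^2$. We may assume $N\ge1$, since otherwise the claim is vacuous for $c\le\log2$.

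Bernstein's inequality says the following. If $Z_1,\dots,Z_n$ are i.i.d. with $|Z_i-\mathbb EZ_i|\le\beta$ and $\operatorname{Var}Z_i\le\beta$, then their average deviates from its mean by more than $t$ with probability at most $2\exp\big(-nt^2/(2\beta(1+t/3))\big)$. For fixed $(x,\theta)$ it applies to the variables $\varepsilon^{-d}F((x-y)/\varepsilon,\theta)$, $y\in X$, with $\beta=C\varepsilon^{-d}$. So the deviation in the lemma exceeds $\lambda/2$ with probability at most $2e^{-c_1N}$, for a constant $c_1>0$.

The deviation is $C\varepsilon^{-d-1}$-Lipschitz in $(x,\theta)$. It therefore suffices to bound it by $\lambda/2$ on a net of mesh $c\lambda\varepsilon^{d+1}$. Since $\lambda\varepsilon^{d+1}\ge(\varepsilon^d\lambda^2)^2\ge n^{-2}$, there is such a net with at most $n^m$ points, for a constant $m$. The failure probability $P$ is thus at most $n^{m+1}e^{-c_1N}$. As $P\le1$, we get $P\le P^{1/(m+1)}\le ne^{-c_1N/(m+1)}$. ∎

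We apply Lemma 2 twice.

**Counting neighbors.** Fix $r\in(0,1/3)$ with $\eta\ge\eta(0)/2$ on $[0,3r]$, and put $\delta=r\varepsilon$. Take $F(\zeta)=(r-|\zeta|)_+$. By (2), $\Omega\cap B(x,\delta/2)$ contains a ball of radius $c\varepsilon$, so the integral in Lemma 2 is at least a positive constant. Since $\lambda$ is small,

$$
\#\big(X\cap B(x,\delta)\big)\ge cn\varepsilon^d\qquad\text{for all }x\in\overline\Omega. \tag{3}
$$

**Consistency.** For $\xi\in\mathbb R^d$ and $b\in\mathbb R$, let

$$
F(\zeta,\xi,b)=\sigma_p^{-1}\eta(|\zeta|)(\xi\cdot\zeta+b)_+^p,
\qquad
H(x,\xi,b)=\frac1{n\varepsilon^d}\sum_{y\in X}F\Big(\frac{x-y}\varepsilon,\xi,b\Big).
$$

Thus $H(x,\xi,b)$ is $Av(x)$ with each difference $v(x)-v(y)$ replaced by $\xi\cdot(x-y)+\varepsilon b$.

Apply Lemma 2 with $\Theta=\{|\xi|+|b|\le1\}$. By homogeneity, $H$ differs from $\int F(\zeta,\xi,b)\rho(x-\varepsilon\zeta)\,d\zeta$ by at most $\lambda(|\xi|+|b|)^p$ for *all* $\xi$ and $b$. Rotation invariance gives $\int F(\zeta,\xi,0)\,d\zeta=|\xi|^p$. For $|\zeta|\le1$, the factor $\rho(x-\varepsilon\zeta)$ is $\rho(x)+O(\varepsilon)$ if $x-\varepsilon\zeta\in\overline\Omega$, and is zero otherwise. Finally, $F$ is nonnegative and locally Lipschitz in $b$. Hence, for any $L$, whenever $|\xi|\le L$ and $|b|\le Lh$,

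$$
H(x,\xi,b)\le\rho(x)|\xi|^p+C_Lh\qquad\text{for all }x\in\overline\Omega, \tag{4}
$$

$$
H(x,\xi,b)\ge\rho(x)|\xi|^p-C_Lh\qquad\text{if }B(x,\varepsilon)\subset\Omega. \tag{5}
$$

Statements (3)–(5) hold together with probability at least $1-2n\exp(-cn\varepsilon^d\lambda^2)$. We assume them from now on. The rest of the proof is deterministic.

## 3. Subsolutions

We consider two kinds of subsolution:

- A *graph subsolution* is a function $v:X\to\mathbb R$ with $Av\le f$ on all of $X$.
- A *continuum subsolution* is a function $v:\overline\Omega\to\mathbb R$ with $v(x)-v(y)\le d_g(x,y)$ for all $x,y$.

Both classes are preserved by adding constants and by multiplying by numbers in $[0,1]$. For a subsolution $v$ of either kind, let $Y$ denote its domain ($X$ or $\overline\Omega$), and set

$$
Mv(x)=\max_{Y\cap B(x,\delta)}v\qquad(x\in\overline\Omega).
$$

**Lemma 3.** *A subsolution of either kind satisfies*

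$$
|Mv(x)-Mv(x')|\le C(|x-x'|+\varepsilon)\qquad\text{for all }x,x'\in\overline\Omega. \tag{6}
$$

*On $Y$ we have $v\le Mv\le v+C\tau$ in the graph case, and $v\le Mv\le v+C\varepsilon$ in the continuum case.*

*Proof.* A continuum subsolution is $C$-Lipschitz by Lemma 1, and both claims follow.

In the graph case, choose $z\in X\cap B(x,\delta)$ with $v(z)=Mv(x)$. Let $S$ be any nonempty subset of $X\cap B(x,2\delta)$. Its points lie within $3\delta$ of $z$. Keeping only the terms $y\in S$ in $Av(z)\le f(z)$ gives

$$
Mv(x)\le\max_Sv+C\Big(\frac{n\varepsilon^{d+p}}{\#S}\Big)^{1/p}.
$$

If $x\in X$, the choice $S=\{x\}$ gives $Mv(x)\le v(x)+C\tau$. If $|x-x'|\le\delta$, the choice $S=X\cap B(x',\delta)$ and (3) give $Mv(x)\le Mv(x')+C\varepsilon$. Iterating this along a path from Lemma 1 proves (6). ∎

**Lemma 4.** *For every subsolution $v$ of either kind, there is $w:\overline\Omega\to\mathbb R$ such that $|w-Mv|\le Ch$ and $w/(1+Ch)$ is both a continuum subsolution and, restricted to $X$, a graph subsolution.*

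*Proof.* **Step 1: definition of $w$.** For $a\in\overline\Omega$ let

$$
Q(a)=\max_{z\in Y}\Big\{v(z)-\frac{|z-a|^2}{2h}\Big\},
$$

and let $z$ be any maximizer. Then

$$
Mv(a)-\varepsilon\ \le\ Q(a)\ \le\ Mv(a)+C(|z-a|+\varepsilon)-\frac{|z-a|^2}{2h}.
$$

The first inequality comes from testing with a point that realizes $Mv(a)$. The second comes from $v(z)\le Mv(z)$ and (6). Since $\varepsilon\le h$, it follows that $|z-a|\le Kh$ for a constant $K$, and that $|Q-Mv|\le Ch$. Define

$$
T(x)=x+(K+1)hV(x),\qquad w(x)=Q(T(x)).
$$

By (2), $T$ maps $\overline\Omega$ into $\Omega$. By (6), $|w-Mv|\le Ch$.

Now fix $x\in\overline\Omega$, let $z$ be a maximizer for $Q(T(x))$, and put $\xi=(z-T(x))/h$. Then $|\xi|\le K$ and $|z-x|\le Ch$. Moreover, by (2),

$$
B(z,\varepsilon)\subset B\big(T(x),(K+1)h\big)\subset\Omega .
$$

**Step 2: the subsolution property of $v$ at $z$ bounds $\xi$.** The maximality of $z$ gives

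$$
v(z)-v(y)\ge\xi\cdot(z-y)-\frac{|z-y|^2}{2h}\qquad\text{for all }y\in Y. \tag{7}
$$

In the continuum case, take $y=z-s\xi$ with $s>0$ small. The left side of (7) is at most $d_g(z,y)\le s|\xi|g(z)+O(s^2)$, and the right side is $s|\xi|^2-O(s^2)$. So $|\xi|\le g(z)$.

In the graph case, $|z-y|^2/(2h)\le\varepsilon h$ whenever $|z-y|\le\varepsilon$. So (7) and (5) give

$$
f(z)\ge Av(z)\ge H(z,\xi,-h)\ge\rho(z)|\xi|^p-Ch .
$$

In both cases, since $g^p=f/\rho$ is positive and Lipschitz and $|z-x|\le Ch$, we obtain

$$
|\xi|\le(1+Ch)\,g(x). \tag{8}
$$

**Step 3: $\xi$ bounds the increments of $w$ at $x$.** Let $y\in\overline\Omega$ with $|x-y|\le\varepsilon$. Using the same $z$ as a competitor in $Q(T(y))$, we get

$$
w(x)-w(y)\le\xi\cdot\big(T(x)-T(y)\big)+\frac{|T(x)-T(y)|^2}{2h}\le\xi\cdot(x-y)+Ch|x-y|. \tag{9}
$$

The second inequality holds because $V$ is Lipschitz and $|x-y|\le h^2$.

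If $x\in X$, then (9), (4) and (8) give

$$
Aw(x)\le H(x,\xi,Ch)\le\rho(x)|\xi|^p+Ch\le(1+Ch)f(x).
$$

As $A$ is $p$-homogeneous and $p\ge1$, the function $w/(1+Ch)$ is a graph subsolution.

Also, (9) and (8) give $w(x)-w(y)\le(1+Ch)g(x)|x-y|$ for all $x,y\in\overline\Omega$ with $|x-y|\le\varepsilon$. Sum this over finer and finer partitions of a path, and take the infimum over paths. This yields $w(x)-w(y)\le(1+Ch)d_g(x,y)$ for all $x,y\in\overline\Omega$. ∎

## 4. Proof of the theorem

Fix a nonempty $\Gamma\subset X$. We first give the usual existence and comparison arguments for (1).

**Existence.** The nonnegative graph subsolutions that vanish on $\Gamma$ form a closed set containing $0$, and this set is bounded by Lemma 3. Choose $u$ in it maximizing $\sum_{x\in X}u(x)$. If $Au(x)<f(x)$ at some $x\notin\Gamma$, we could raise $u(x)$ slightly and stay in the set, because this does not increase $Au$ at any other vertex. So $u$ solves (1).

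**Comparison.** If $Av\le f$ on $X\setminus\Gamma$ and $v\le0$ on $\Gamma$, then $v\le u$. Otherwise, for some $t\in(0,1)$, the function $tv-u$ has a positive maximum, at a vertex $x\notin\Gamma$. Then $u(x)-u(y)\le t(v(x)-v(y))$ for all $y\in X$. This gives $f(x)=Au(x)\le t^pf(x)$, a contradiction. The argument applies to any solution $u$ of (1), so the solution is unique.

**Lower bound.** The function $U=d_g(\cdot,\Gamma)$ is a continuum subsolution by the triangle inequality, and $0\le U\le C$. Apply Lemmas 3 and 4 to $v=U$. They give $w$ and a constant $C_1$ such that $|w-U|\le C_1h$ and $(w-C_1h)/(1+C_1h)$ is a graph subsolution. This subsolution is nonpositive on $\Gamma$, so comparison gives

$$
u\ \ge\ \frac{w-C_1h}{1+C_1h}\ \ge\ \frac{U-2C_1h}{1+C_1h}\ \ge\ U-Ch\qquad\text{on }X.
$$

**Upper bound.** By construction $u$ is a graph subsolution. Apply Lemmas 3 and 4 to $v=u$. For $x\in X$ and $y\in\Gamma$, the resulting $w$ satisfies

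$$
u(x)\le Mu(x)\le w(x)+Ch,\qquad w(y)\le Mu(y)+Ch\le C(\tau+h).
$$

Since $w/(1+Ch)$ is a continuum subsolution and $d_g$ is bounded, we also have $w(x)-w(y)\le d_g(x,y)+Ch$. Hence

$$
u(x)\le d_g(x,y)+C(h+\tau).
$$

Minimizing over $y\in\Gamma$ completes the proof. ∎

## 5. Remarks

**Constants.** The constants depend on $\rho$ and $f$ only through their upper and lower bounds and Lipschitz constants. They depend on $\Omega$ only through $d$, the diameter and the constants of Lemma 1. For a $C^{1,1}$ domain, the latter are controlled by $d$, the diameter and the reach of $\partial\Omega$. All estimates are uniform for $p$ in a bounded interval $[1,p_0]$. This matches [4, Remark 4.3].

**The term $\tau$ is necessary.** Let $\Gamma=\{y\}$, and let $x$ minimize $u$ over $X\setminus\{y\}$. Only the term indexed by $y$ contributes to $Au(x)=f(x)$. Hence $|x-y|\le\varepsilon$ and $u(x)\ge c\tau$, so

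$$
u(x)-d_g(x,\Gamma)\ge c\tau-C\varepsilon .
$$

For a one-point boundary set, uniform convergence as $\varepsilon\to0$ therefore requires $n\varepsilon^{d+p}\to0$, as anticipated in [4, Remark 4.4].
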